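\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\Link}{\operatorname{Link}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Single Machine for Horospheres in Hyperbolic Right-Angled Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jillson, Levitin, Saldin, Stuopis, Wang, and Xue proved that $n$-vertex pieces of the Rips graph and of the divergence graph on a horosphere in a one-ended hyperbolic right-angled Coxeter group can be generated in the optimal time $O(n\log n)$. We give a short proof. The piece of horosphere to be drawn lies on an ordinary sphere of radius $O(\log n)$, and there both graphs are obtained by listing the paths of a given length in one word-difference machine. The proof also removes an extra hypothesis on the defining graph in the divergence graph case.
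\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Horospheres}

A geodesic ray $\gamma$ leaving the identity in a Cayley graph has a \textit{Busemann function} $b_\gamma(w)=\lim_{N\to\infty}\bigl(d(\gamma(N),w)-N\bigr)$, whose level sets $H_k=b_\gamma^{-1}(k)$ are the \textit{horospheres} about $\gamma$. Two graphs serve as substitutes for an intrinsic metric on $H_k$. The \textit{$2$-Rips graph} joins points at distance at most $2$. The \textit{divergence graph} of Cohen, Goodman-Strauss, and Rieck \cite{CGSR} joins points whose shortlex descendants stay a bounded distance apart.

Jillson, Levitin, Saldin, Stuopis, Wang, and Xue \cite{JLSSWX} studied these graphs in a right-angled Coxeter group (RACG) $W_\Gamma$, for a \textit{simple alternating ray} $\gamma=acac\cdots$. They draw the finite sets $X_m\subset H_k$ of points whose suffix has length at most $m$ (Definition \ref{def:Xm}). These sets are concentric balls that exhaust $H_k$. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.1]{JLSSWX}, in the following form.

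\begin{theorem}\label{thm:main}
Let $\Gamma$ be as in Definition \ref{def:standing}, let $\gamma$ be a simple alternating ray in $W_\Gamma$, and let $k\in\Z$. Let $G$ be the $2$-Rips graph or the divergence graph on $H_k$.
\begin{enumerate}
\item For each $m\ge1$, the subgraph of $G$ induced by its vertices in $X_m$ can be generated in time $O(n\log n)$, where $n$ is the number of these vertices.
\item For each $n\ge2$, an induced subgraph of $G$ with exactly $n$ vertices can be generated in time $O(n\log n)$.
\item Generating any subgraph with $n$ vertices takes time $\Omega(n\log n)$.
\end{enumerate}
The implied constants do not depend on $k$.
\end{theorem}

The two cases are Theorems \ref{thm:rips} and \ref{thm:div}. As in \cite{JLSSWX}, the graph $\Gamma$ is fixed, and to generate a graph is to write out, letter by letter, a word naming each vertex and a pair of such words for each edge. For the divergence graph, \cite[Theorem 5.4.5]{JLSSWX} also assumes that each vertex of $\Gamma$ is at distance at least $3$ from some other vertex. We do not need this assumption.

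\subsection*{Spheres in place of horospheres}

In \cite{JLSSWX} a point is named by its suffix. Suffixes have different lengths, so the edges of each graph fall into two kinds that need separate algorithms. The divergence graph then requires two further normal forms with four parts each, an analysis of which letters can cancel in successors, and a machine that tracks those letters from part to part \cite[Sections 5.1--5.4]{JLSSWX}.

We avoid these steps by moving the base point. Seen from $o=\gamma(m-k+2)$, every point of $X_m$ is a shortlex word of the same length $m+2$. Two facts then do the work, and both follow from the rule for inserting a letter into a shortlex word.
\begin{itemize}
\item Truncating two shortlex words of equal length never increases their distance, and truncating far enough brings it below a constant (Lemma \ref{lem:truncate}). Hence one finite-state machine reads all close pairs.
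\item The shortlex machine forgets its past whenever it reads a letter at least as large as all earlier ones (Lemma \ref{lem:reset}). Hence the limits that define the divergence graph on $X_m$ are already attained at $o$.
\end{itemize}
The algorithm is a depth-first search of the paths of length $m+2$ in this machine. A path gives a Rips edge if the word difference at its end has length $2$, and a divergence edge if it can be continued forever.

\subsection*{Earlier work}

The prefix-suffix decomposition, the formula for $b_\gamma$, the insertion rule, and the counting argument for optimality are all found in \cite{JLSSWX}. So are the existence of the limits just mentioned and the sharper bound on the length of a divergence edge that we use, with different proofs \cite[Lemmas 5.1.4 and 5.3.7]{JLSSWX}. A bound on this length in any hyperbolic group is \cite[Lemma 7.3]{CGSR}. We reprove everything that we take from these two papers.

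The description of lexicographic normal forms by forbidden factors goes back to Anisimov and Knuth \cite{AK}, and the shortlex machine is a case of that of Brink and Howlett \cite{BH}. Word-difference machines are a basic tool in the theory of automatic groups \cite{WP}. The first half of Lemma \ref{lem:truncate} is a relative of the fellow traveler property of median graphs \cite[Theorem 4.5]{BCCV}. Bartholdi produces parallel rays from a repeated pair of cone types \cite[proof of Lemma 4.4]{Bartholdi}, much as we produce them from cycles in the machine. Finally, Lemma \ref{lem:small} is close to a result of Kolpakov and Talambutsa \cite{KT} on strong connectivity of a shortlex machine for suitably ordered generators.

\subsection*{Further remarks}

Once the machine has been built, the constant in our running time is exponential in the clique number of $\Gamma$, as it is in \cite{JLSSWX}. We have not implemented the algorithm and make no claim about its speed in practice. The results of \cite{JLSSWX} on connectivity, distortion, and growth are separate from Theorem \ref{thm:main}, and we do not revisit them.

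\subsection*{Outline}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:machines} builds the machine. Section \ref{sec:rips} gives the algorithm and applies it to the Rips graph. Section \ref{sec:div} shows that a different choice of accepted states yields the divergence graph. Section \ref{sec:example} works a small example by hand.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a finite simple graph with a totally ordered vertex set $V$, whose elements we call \textit{letters}. The group $W_\Gamma$ is generated by $V$, subject to $s^2=e$ for all $s$ and $st=ts$ for adjacent $s,t$. The word \textit{adjacent} always refers to $\Gamma$, so no letter is adjacent to itself. We write $\Link(s)$ for the set of letters adjacent to $s$, and $\Star_\le(s)=\{s\}\cup\{t\in\Link(s):t<s\}$. The size of a largest clique in $\Gamma$ is $\omega$.

Word length is $|g|$, the word metric is $d(g,g')=|g^{-1}g'|$, and $\sigma_j$ is the number of elements of length $j$. We often use one symbol for a word and for the element it represents. A word is \textit{geodesic} if no shorter word represents the same element, and \textit{shortlex} if it is also alphabetically first among the geodesic words for that element. A \textit{factor} of a word is a block of consecutive letters. To \textit{rearrange} a word is to swap consecutive adjacent letters any number of times. We rely on Tits' solution of the word problem, which for RACGs reads as follows.

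\begin{theorem}[Tits; see {\cite[Theorem 3.4.2]{Davis}}]\label{thm:tits}
A word is geodesic if and only if it has no factor $szs$ in which every letter of the (possibly empty) word $z$ is adjacent to $s$. Two geodesic words represent the same element if and only if they are rearrangements of each other.
\end{theorem}

A letter $s$ is \textit{initial} in $g$ if some geodesic word for $g$ begins with $s$. Equivalently, in any geodesic word for $g$, some occurrence of $s$ is adjacent to all the letters before it. Theorem \ref{thm:tits} has two immediate consequences.
\begin{enumerate}
\item[(A)] If $x$ and $y$ are geodesic and no letter is initial in both $x^{-1}$ and $y$, then $xy$ is geodesic.
\item[(B)] A geodesic word whose letters lie in a clique repeats no letter.
\end{enumerate}

\begin{definition}[Standing Assumptions]\label{def:standing}
Throughout, $\Gamma$ has no induced $4$-cycle, is not complete, and is not disconnected by the removal of any clique, including the empty one.
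\end{definition}

These conditions say that $W_\Gamma$ is hyperbolic and one-ended \cite{Davis}. They force $\omega\ge2$. We use hyperbolicity only in the following form.
\begin{enumerate}
\item[(C)] If $s\ne t$ are not adjacent, then $\{s\}\cup(\Link(s)\cap\Link(t))$ is a clique.
\end{enumerate}
Indeed, two non-adjacent common neighbors of $s$ and $t$ would complete an induced $4$-cycle.

Fix distinct non-adjacent letters $a$ and $c$. We extend the ray $acac\cdots$ to a geodesic line by setting $\gamma(2i)=(ac)^i$ and $\gamma(2i+1)=(ac)^ia$ for all $i\in\Z$. Thus $\gamma$ is a bijection from $\Z$ to $\langle a,c\rangle$.

\begin{lemma}\label{lem:growth}
For all $j$ we have $\sigma_j\ge2^{\lfloor j/2\rfloor}$ and $\sigma_{j+1}\le|V|\sigma_j$.
\end{lemma}

\begin{proof}
Removing the clique $\Link(a)\cap\Link(c)$ leaves a connected graph, which must contain a letter $t$ other than $a$ and $c$. This letter is not adjacent to both; say it is not adjacent to $a$. By Theorem \ref{thm:tits}, the words with $a$ in each odd position and $c$ or $t$ in each even position are geodesic and represent distinct elements. The second inequality is clear.
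\end{proof}

\subsection*{Finite-state machines}

A \textit{finite-state machine} is a finite directed graph with a starting state and labeled edges, in which the edges leaving any one state have distinct labels. It \textit{reads} a word if that word labels a path from the starting state. States that cannot be reached from the starting state are discarded.

\section{Finite-State Machines for Words and for Pairs of Words}\label{sec:machines}

Call a factor $tzs$ \textit{forbidden} if $s\in\Star_\le(t)$ and every letter of the (possibly empty) word $z$ is adjacent to $s$. The next two lemmas are known, and we include their short proofs.

\begin{lemma}\label{lem:forbidden}
A word is shortlex if and only if it has no forbidden factor.
\end{lemma}

\begin{proof}
In a forbidden factor $tzs$, moving $s$ to the left either cancels $t$ or gives an alphabetically earlier word. Conversely, a word $x$ with no forbidden factor is geodesic by Theorem \ref{thm:tits}. Suppose an earlier geodesic word represents the same element. At the first position where they differ, $x$ has a letter $t$ and the other word has a letter $s<t$. Then $s$ is initial in the part of $x$ that starts at this $t$, which gives a forbidden factor.
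\end{proof}

For a shortlex word $x$, let $F(x)$ be the set of letters $s$ for which $xs$ is not shortlex. For $g\in W_\Gamma$, let $F(g)$ be the value of $F$ on its shortlex word. By Lemma \ref{lem:forbidden}, $F(e)=\emptyset$, and $F(xs)=F(x)\cdot s$ whenever $s\notin F(x)$, where
\begin{equation}\label{eq:transition}
F\cdot s=\Star_\le(s)\cup\bigl(F\cap\Link(s)\bigr).
\end{equation}
The \textit{shortlex machine} $M_{lex}$ has the sets $F(x)$ as states, starts at $\emptyset$, and has an edge labeled $s$ from $F$ to $F\cdot s$ for each $s\notin F$. It reads exactly the shortlex words.

\begin{lemma}[Insertion]\label{lem:insert}
Let $x$ be shortlex and $xs$ geodesic. Write $x=x_1x_2$, where $x_2$ is the longest terminal segment that begins with a letter greater than $s$ and consists of letters adjacent to $s$. (If there is none, $x_2$ is empty.) Then $x_1sx_2$ is the shortlex word for $xs$.
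\end{lemma}

\begin{proof}
The word $x_1sx_2$ is a rearrangement of $xs$, so it is geodesic, and any forbidden factor $tzr$ in it has $r<t$. If the inserted letter is neither end of the factor, then deleting it leaves a forbidden factor in $x$. If it is the right end, then the segment $tzx_2$ contradicts the choice of $x_2$. If it is the left end, then $zr$ is an initial segment of $x_2$. It begins with a letter greater than $s>r$, so it is a forbidden factor of $x$. Each case is impossible.
\end{proof}

Put $R=2\omega-2$, so that $R\ge2$. The following lemma contains all the geometry we need.

\begin{lemma}[Truncation]\label{lem:truncate}
Let $x$ and $y$ be shortlex words of equal length, and delete the last $j$ letters of each to obtain $x'$ and $y'$. Then $d(x',y')\le d(x,y)$. If $j>\frac12d(x,y)+\omega$, then also $d(x',y')\le R$.
\end{lemma}

\begin{proof}
Pull common initial letters to the front for as long as possible. This rearranges $x$ to $zp$ and $y$ to $zq$, where $p$ and $q$ have no initial letter in common. We may take $z$ to be shortlex. By (A) the word $p^{-1}q$ is geodesic, so $|p|=|q|=h$, where $h=\frac12d(x,y)$.

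By Lemma \ref{lem:insert}, $x$ is obtained from $z$ by inserting $h$ letters, each adjacent to all the letters of $z$ on its right. So $x'$ rearranges to $z_1p'$, where $z_1$ is an initial segment of $z$ and $p'$ is a geodesic word made of inserted letters. In the same way, $y'$ rearranges to $z_2q'$. Since $|x'|=|y'|$, the lengths of the initial segments $z_1$ and $z_2$ differ by $\bigl||p'|-|q'|\bigr|$. Therefore
$$d(x',y')\le|p'|+\bigl||p'|-|q'|\bigr|+|q'|=2\max\{|p'|,|q'|\}\le2h.$$

If $j>h+\omega$, then more than $\omega$ letters of $z$ follow $z_1$. By (B), two of them are distinct and non-adjacent. Every letter of $p'$ is adjacent to both, so $|p'|\le\omega-1$ by (C) and (B). The same holds for $q'$, and the displayed inequality gives $d(x',y')\le R$.
\end{proof}

\begin{definition}
The states of the \textit{pair machine} $M_{pair}$ are triples $(F,F',g)$, where $F$ and $F'$ are states of $M_{lex}$ and $g\in W_\Gamma$ has $|g|\le R$. The starting state is $(\emptyset,\emptyset,e)$. There is an edge
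$$(F,F',g)\xrightarrow{\ (s,s')\ }(F\cdot s,\ F'\cdot s',\ sgs')$$
whenever $s\notin F$, $s'\notin F'$, and $|sgs'|\le R$. We regard the label of a path as a pair of words of equal length.
\end{definition}

\begin{proposition}\label{prop:pair}
Let $x$ and $y$ be words of equal length. Then $M_{pair}$ reads $(x,y)$ if and only if both are shortlex and $d(x,y)\le R$. In that case it ends at $(F(x),F(y),x^{-1}y)$.
\end{proposition}

\begin{proof}
By construction, $(x,y)$ is read exactly when both words are shortlex and all their initial segments of equal length are within $R$ of each other, and the final state is as claimed. By Lemma \ref{lem:truncate}, the condition on initial segments follows from $d(x,y)\le R$.
\end{proof}

\section{The Rips Graph on a Horosphere}\label{sec:rips}

\subsection{A normal form for vertices}

A \textit{suffix} is an element in which neither $a$ nor $c$ is initial.

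\begin{lemma}\label{lem:prefix}
Every $w\in W_\Gamma$ is uniquely a product $\gamma(i)u$ with $u$ a suffix, and
$$d(\gamma(N),w)=|N-i|+|u|\quad\text{for all }N\in\Z.$$
In particular $b_\gamma(w)=|u|-i$. Geodesic words for $u$ and for the \emph{prefix} $\gamma(i)$ can be computed in linear time from a geodesic word for $w$.
\end{lemma}

\begin{proof}
Read a geodesic word for $w$ from left to right. Append a letter to the prefix if it is $a$ or $c$ and is adjacent to every letter put into $u$ so far, and otherwise append it to $u$. This produces a decomposition, and the test needs only two bits of memory. For any decomposition, (A) shows that an alternating word in $a$ and $c$ followed by a geodesic word for $u$ is geodesic. This gives the distance formula, which in turn determines $i$.
\end{proof}

So each suffix $u$ belongs to exactly one point of $H_k$, namely $\gamma(|u|-k)u$.

\begin{definition}\label{def:Xm}
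Let $X_m$ be the set of points of $H_k$ whose suffix has length at most $m$, and let $n_m=|X_m|$. Put $o=\gamma(m-k+2)$. The \textit{label} of $w\in X_m$ is the shortlex word for $o^{-1}w$.
\end{definition}

By the distance formula, $X_m$ is the ball of radius $2m$ about $\gamma(-k)$ in $(H_k,d)$. A point and its label have the same suffix, so Lemma \ref{lem:prefix} converts labels into suffixes in linear time, if these are the preferred names. Let $\pi$ be the geodesic word for $o^{-1}\gamma(m-k)$. It is $ca$ if $m-k$ is even and $ac$ otherwise.

\begin{lemma}\label{lem:labels}
The labels of the points of $X_m$ are exactly the shortlex words of length $m+2$ whose prefix begins with $\pi$. Moreover, $n_m\le\sigma_m\le2n_m$.
\end{lemma}

\begin{proof}
Let $w=\gamma(i)u$. The prefix of $o^{-1}w$ is $o^{-1}\gamma(i)$, which begins with $\pi$ exactly when $i\le m-k$. In that case $|o^{-1}w|=m-k+2-i+|u|$, and this equals $m+2$ exactly when $w\in H_k$. For $w\in H_k$, the condition $i\le m-k$ says that $|u|\le m$. This proves the first claim. For the second, $n_m$ is the number of suffixes $u$ with $|u|\le m$, and the elements of length $m$ are the corresponding products $\gamma(\pm(m-|u|))u$.
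\end{proof}

\subsection{Listing vertices and edges}

Let $G$ be a graph whose vertices lie in $H_k$. Say that a set $Q$ of states of $M_{pair}$ \textit{describes} $G$ if the following holds for every $m$ and all $w,v\in X_m$ with labels $x,y$: the machine reads $(x,y)$ and ends in $Q$ if and only if either $w=v$ is a vertex of $G$, or $\{w,v\}$ is an edge of $G$.

\begin{proposition}\label{prop:algorithm}
Suppose that some set $Q$ describes $G$, and that for each $m$ at least $2^{-\omega}n_m$ points of $X_m$ are vertices of $G$. Then the conclusions of Theorem \ref{thm:main} hold for $G$.
\end{proposition}

\begin{proof}
(1) Run a depth-first search through the paths of length at most $m+2$ from the starting state of $M_{pair}$, trying edges in alphabetical order and keeping the current path on a stack. Whenever a path $(x,y)$ of length $m+2$ ends in $Q$, test whether the prefixes of $x$ and $y$ both begin with $\pi$. If so, print the vertex $x$ when $x=y$, and the edge $\{x,y\}$ when $x$ precedes $y$. By Lemma \ref{lem:labels}, this prints each vertex and edge of the required subgraph once. Only the parity of $k$ is used.

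Let $B$ be the number of elements of length at most $R$. By Proposition \ref{prop:pair} there are at most $B\sigma_j$ paths of length $j$. For $j\le m+2$, Lemmas \ref{lem:growth} and \ref{lem:labels} bound this by $2B|V|^2n_m$. The search spends $O(m)$ steps on each path of length $m+2$ and $O(1)$ steps on each shorter path, for a total of $O(mn_m)$. The same two lemmas give $m=O(\log n_m)$, and $n_m\le2^\omega n$ by hypothesis.

(2) Let $m$ be least such that $\sigma_m\ge2^{\omega+1}n$. Then $n_m\le\sigma_m<2^{\omega+1}|V|n$, and $X_m$ contains at least $2^{-\omega}\sigma_m/2\ge n$ vertices. We find $m$ in $O(\log^2n)$ steps by counting, for $j=1,2,\dots$, the paths of length $j$ from the starting state to each state of $M_{lex}$. The search in (1) meets the vertex labels in alphabetical order. Run it once, without printing, to find the $n$th label. Then run it again, and discard each pair that involves a later label. Each run takes $O(n\log n)$ steps.

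(3) Over an alphabet of size $A\ge2$ there are fewer than $A^\ell$ words of length less than $\ell$. So among $n$ distinct words, at least half have length at least $\lfloor\log_A(n/2)\rfloor$.
\end{proof}

\begin{theorem}\label{thm:rips}
Theorem \ref{thm:main} holds for the $2$-Rips graph.
\end{theorem}

\begin{proof}
Every point of $H_k$ is a vertex. Passing to labels preserves distances, and $R\ge2$. So by Proposition \ref{prop:pair}, the states $(F,F',g)$ with $|g|\le2$ describe the graph. Apply Proposition \ref{prop:algorithm}.
\end{proof}

\section{The Divergence Graph on a Horosphere}\label{sec:div}

\subsection{Basic definitions}

We recall the definition from \cite{CGSR}, as specialized in \cite[Section 5.1]{JLSSWX}. For $g\ne e$, let $P_0(g)$ be obtained by deleting the last letter of the shortlex word for $g$. The \textit{state} and the \textit{predecessor} of $w\in W_\Gamma$ are
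\begin{equation}\label{eq:limits}
S(w)=\lim_{N\to\infty}F\bigl(\gamma(N)^{-1}w\bigr),\qquad P(w)=\lim_{N\to\infty}\gamma(N)P_0\bigl(\gamma(N)^{-1}w\bigr).
\end{equation}
Corollary \ref{cor:successors} will show that both sequences are eventually constant.

Each strongly connected component of $M_{lex}$ has an adjacency matrix, and hence a Perron--Frobenius eigenvalue. Let $\lambda$ be the largest of these eigenvalues. A state is \textit{small} if no component with eigenvalue $\lambda$ can be reached from it.

\begin{definition}
Two elements $w$ and $v$ \textit{have close successors} if the distance between the sets $P^{-j}(w)$ and $P^{-j}(v)$ is bounded independently of $j$. Here the distance between two sets is the infimum of the distances between their points, and is infinite if one set is empty. The \textit{divergence graph} on $H_k$ has a vertex for each $w\in H_k$ such that $S(w)$ is not small. Distinct vertices span an edge when they have close successors.
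\end{definition}

\subsection{Computing the limits}

\begin{lemma}[Forgetting]\label{lem:reset}
Let $\alpha\mu\beta$ be a geodesic word, where $\mu$ is a letter and no letter of $\alpha$ is greater than $\mu$. Then the state $F(\alpha\mu\beta)$ and the last letter of the shortlex word for $\alpha\mu\beta$ depend only on $\mu$ and $\beta$.
\end{lemma}

\begin{proof}
We claim that the shortlex word has the form $x\mu y$, where no letter of $x$ is greater than $\mu$, and $y$ depends only on $\mu$ and $\beta$. If $\beta$ is empty, this follows from Lemma \ref{lem:insert}, which puts $\mu$ at the end of the shortlex word for $\alpha$. Now insert the next letter $s$ of $\beta$ into $x\mu y$. If $s<\mu$ and $s$ is adjacent to every letter of $\mu y$, then $s$ lands to the left of $\mu$, and $y$ is unchanged. Otherwise no terminal segment containing $\mu y$ qualifies in Lemma \ref{lem:insert}, since such a segment begins with a letter that is at most $\mu$. Then $s$ lands to the right of $\mu$, at a place determined by $y$ and $s$. Which case occurs does not depend on $x$, so the claim follows by induction.

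The last letter of $x\mu y$ is that of $\mu y$. By \eqref{eq:transition}, $F(x)$ contains no letter greater than $\mu$, so $F(x\mu)=\Star_\le(\mu)$. Hence $F(x\mu y)$ does not depend on $x$ either.
\end{proof}

\begin{corollary}\label{cor:successors}
If $w$ has prefix $\gamma(i)$, then both sequences in \eqref{eq:limits} are constant for $N\ge i+2$. If $w\in X_m$ has label $x$, then $S(w)=F(x)$ and
$$P^{-j}(w)=\{oxz:\ z\text{ is a word of length }j\text{ and }xz\text{ is shortlex}\}.$$
\end{corollary}

\begin{proof}
Let $w=\gamma(i)u$ and $\mu=\max\{a,c\}$. For $N\ge i+2$, the alternating words for $\gamma(N)^{-1}\gamma(i)$ all end in the same two letters, one of which is $\mu$. So $\gamma(N)^{-1}w$ has a geodesic word $\alpha\mu\beta$ as in Lemma \ref{lem:reset} in which only $\alpha$ depends on $N$. Its state and the last letter $s$ of its shortlex word are therefore independent of $N$, and so is $\gamma(N)P_0(\gamma(N)^{-1}w)=ws$. For $w\in X_m$ we have $i\le m-k$, so we may take $\gamma(N)=o$. Thus $S(w)=F(x)$.

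Now take any $v\in W_\Gamma$ and $s\in V$. Choose $N$ large enough for both $v$ and $vs$, and let $y$ be the shortlex word for $\gamma(N)^{-1}v$. Then $P(vs)=v$ if and only if $ys$ is shortlex, that is, $s\notin S(v)$. In that case $S(vs)=F(ys)=S(v)\cdot s$. Since $P$ moves each point a distance of $1$, induction on $j$ shows that $P^{-j}(w)$ consists of the elements $wz$, where $z$ labels a path of length $j$ from $S(w)=F(x)$ in $M_{lex}$.
\end{proof}

\subsection{An equivalent condition to close successors}

Call a state of either machine \textit{live} if arbitrarily long paths start there, or equivalently if a directed cycle can be reached from it. The live states are found once and for all by repeatedly deleting states with no outgoing edge.

\begin{proposition}\label{prop:live}
Let $w,v\in X_m$ have labels $x,y$. Then $w$ and $v$ have close successors if and only if $M_{pair}$ reads $(x,y)$ and ends at a live state.
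\end{proposition}

\begin{proof}
If the path $(x,y)$ can be extended by $j$ edges, then $P^{-j}(w)$ and $P^{-j}(v)$ are within $R$ of each other, by Proposition \ref{prop:pair} and Corollary \ref{cor:successors}. This proves one direction.

Conversely, suppose that these sets are within an integer $C$ of each other for all $j$, and fix $j$. By Corollary \ref{cor:successors}, we can extend $x$ and $y$ by $j+C+\omega+1$ letters each, to shortlex words at distance at most $C$. Delete the last $C+\omega+1$ letters of both. By Lemma \ref{lem:truncate} the resulting words are within $R$ of each other, so $M_{pair}$ reads them. Thus $(x,y)$ is read, and its path extends by $j$ edges.
\end{proof}

\subsection{The vertex set}

It remains to identify the small states. Call a letter \textit{central} if it is adjacent to every other letter. The central letters form a clique, which contains neither $a$ nor $c$.

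\begin{lemma}\label{lem:small}
If a shortlex word $x$ ends in a non-central letter, then $F(x)$ is not small. A state of $M_{lex}$ is small if and only if it is not live.
\end{lemma}

\begin{proof}
We use a standard consequence of the Perron--Frobenius theorem \cite[Section 4.4]{LM}. The number of paths of length at most $j$ from a state has exponential growth rate $\max\{1,\lambda'\}$, where $\lambda'$ is the largest eigenvalue of a component reachable from that state. Applied to the starting state, this and Lemma \ref{lem:growth} show that $\lambda>1$ is the growth rate of balls in $W_\Gamma$. So a state is small exactly when its paths grow at a lower rate than these balls.

Let $x$ end in $s$, let $t\ne s$ be a letter not adjacent to $s$, and let $K$ be the clique $\{s\}\cup(\Link(s)\cap\Link(t))$ from (C). Given $g\in W_\Gamma$, remove initial letters belonging to $K$ until there are none, and call the result $g'$. The word $tsg'$ is geodesic by (A). Its only initial letter is $t$, because any other would be initial in $g'$ and adjacent to both $s$ and $t$. Let $y$ be its shortlex word. A forbidden factor of $xy$ would have to start in $x$ and end in $y$. Its last letter would then be initial in $y$ and either equal or adjacent to $s$, which is impossible. So $y$ labels a path from $F(x)$, of length at most $|g|+2$. Since $g\in\langle K\rangle g'$, the map $g\mapsto y$ is at most $2^\omega$-to-one. Hence $F(x)$ is not small.

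By (B), every path of length $\omega+1$ in $M_{lex}$ uses a non-central letter. A live state therefore leads to a state that is not small, and so is not small itself. A state that is not live starts only finitely many paths, so it is small.
\end{proof}

In particular, if $\Gamma$ has no central letter, then every point of $H_k$ is a vertex of the divergence graph. This covers the graphs allowed in \cite[Theorem 5.4.5]{JLSSWX}.

\begin{theorem}\label{thm:div}
Theorem \ref{thm:main} holds for the divergence graph.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:small} and Corollary \ref{cor:successors}, a point $w\in X_m$ is a vertex exactly when all the sets $P^{-j}(w)$ are nonempty. So $w$ is a vertex if and only if it has close successors with itself, and any two points of $X_m$ with close successors are vertices. By Proposition \ref{prop:live}, the live states of $M_{pair}$ describe the divergence graph.

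If the suffix of $w\in X_m$ has no central letter, then neither does its label, and $w$ is a vertex by Lemma \ref{lem:small}. Deleting the central letters from any suffix leaves a suffix of this kind that is no longer, and this operation is at most $2^\omega$-to-one. So at least $2^{-\omega}n_m$ points of $X_m$ are vertices. Apply Proposition \ref{prop:algorithm}.
\end{proof}

\section{An Example}\label{sec:example}

Let $\Gamma$ be the pentagon with letters $1<2<3<4<5$ in cyclic order, so that $R=2$. Take $\gamma=1313\cdots$ and $k=m=1$. Then $o=13$, and $X_1$ has four points:
$$\begin{array}{c|cccc}
w&2&3&4&5\\\hline
\text{label}&231&313&314&315\\
S(w)&\{1,2\}&\{2,3\}&\{3,4\}&\{1,4,5\}
\end{array}$$
Any two are at distance $2$, so the Rips graph on $X_1$ is complete.

The labels of the points $2$ and $3$ lead to the state $(\{1,2\},\{2,3\},23)$. Reading $(3,1)$ and then $(1,3)$ returns to this state, so it is live. Likewise, the path for the points $3$ and $4$ continues forever by repeating $(4,2),(2,4)$, and the path for $4$ and $5$ by repeating $(5,3),(3,5)$. The other three pairs lead to states with no outgoing edge. The divergence graph on $X_1$ is therefore the path through $2,3,4,5$. This is consistent with the line drawn for a virtual surface group in \cite[Section 6]{JLSSWX}.

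\end{document}
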